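# An upper bound theorem for Minkowski sums of polygons, and the hardness of prescribing dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the largest number of $k$-faces of a Minkowski sum $P_1+\cdots+P_r\subset\mathbb R^d$ when the dimensions of the summands are prescribed together with their sizes. For $r$ convex $n$-gons we find this number exactly, for all $d$, $r$, $n$ and $k$, and we construct one family that attains it for every $k$. We then show that a theorem of this form cannot hold in general. For polygons with $n_1,\dots,n_r$ edges, computing the maximum number of facets of the sum is NP-hard. For three triangles and a pentagon in $\mathbb R^7$, and for four 3-polytopes with the same large number of vertices in $\mathbb R^9$, no family maximizes all face numbers. The proofs are geometric. They express the face numbers of the sum through simplicial polytopes, and use Dehn–Sommerville equations whose centre of symmetry depends on $n$.

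## 1 Introduction

The Minkowski sum of sets $P_1,\dots,P_r\subset\mathbb R^d$ consists of all points $p_1+\cdots+p_r$ with $p_i\in P_i$. Sums of polytopes arise in motion planning, in polynomial algebra and in the study of piecewise linear networks. In each of these settings one needs to know how many faces the sum can have.

For a single polytope the answer is McMullen's Upper Bound Theorem [14]. Gritzmann and Sturmfels [6] treated sums in terms of the number of edge directions. Fukuda and Weibel [5], and Fogel, Halperin and Weibel [4], obtained exact bounds in $\mathbb R^3$. Sanyal [16] and Weibel [17] studied the vertices of sums with many summands. Karavelas and Tzanaki [10] solved the problem for two $d$-polytopes with given numbers of vertices, and, with Konaxis [9], for three. Adiprasito and Sanyal [1] then proved the *Upper Bound Theorem for Minkowski sums*: for given vertex numbers, one explicit family maximizes all face numbers at once. Karavelas and Tzanaki [11] gave a geometric proof for $r<d$.

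In these extremal families each summand has the largest dimension that its vertex number allows. Two questions therefore remain. What happens when the dimensions of the summands are prescribed? What happens when their numbers of facets are prescribed, a version that [9] singles out as harder? Polygons are the first nontrivial case of the first question. They are also a case of the second, since a polygon has as many facets as vertices.

*Our contribution.* We solve the problem for $n$-gons in every ambient dimension (Theorems 6.3 and 7.1). The case $n=3$ is covered by [1], and for $k=0$ our bound agrees with the one known for unrestricted summands [15, 17]. The proof has five steps.

1. Choose one edge from each of several polygons, and project along these edges. This gives vector configurations whose face numbers determine those of the sum (Section 3).
2. Sum over the choices of edges, and derive Dehn–Sommerville equations for the resulting polynomials (Section 4).
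3. Prove a recurrence relation between dimensions $d$ and $d+2$ (Section 5).
4. Bound the lower half of a rescaled $h$-vector by the recurrence, and the upper half by symmetry (Section 6).
5. Attain the bounds with nearly flat polygons (Section 7).

In Section 8 we show that both hypotheses, equal size and dimension two, matter. For polygons of different sizes the maximum is NP-hard to compute, so no formula for it can be evaluated in polynomial time unless P = NP (Theorem 8.2). Simultaneous maximizers need not exist, either for polygons of different sizes or for 3-polytopes of equal size (Theorems 8.3 and 8.4). These results do not settle the facet version for full-dimensional summands in dimension $d\ge4$.

Step 1 is an Euler characteristic computation in the tradition of Zaslavsky, which Montúfar, Ren and Zhang [15] used for vertices of Minkowski sums. Step 3 is related to line shellings, to Welzl's count of $j$-facets [18], and to Hinman's use of projections of codimension two [8]. Step 4 follows McMullen's scheme. One construction in Section 8 adapts that of Matschke, Pfeifle and Pilaud [13].

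## 2 Preliminaries

We write $[r]=\{1,\dots,r\}$, and $\operatorname{lin}F$ for the linear space parallel to a polytope $F$. The $f$-polynomial of a $d$-polytope is $f(P;u)=\sum_{k=0}^{d-1}f_k(P)u^k$. The relation $p\preceq q$ means that $q-p$ has non-negative coefficients. Throughout, $d\ge2$ and the sum is $d$-dimensional. See [19] for standard facts on polytopes.

### 2.1 Minkowski sums as projections

Up to translation, $P_i=A_iQ_i$, where $Q_i\subset\mathbb R^{d_i}$ is full-dimensional and $A_i$ is linear. Hence $P=P_1+\cdots+P_r$ is the image of $Q=Q_1\times\cdots\times Q_r$ under $A=(A_1,\dots,A_r)$.

We call $A$, and the family, *generic* if $A$ has rank $\min(d,\dim F)$ on $\operatorname{lin}F$ for every face $F$ of $Q$. Generic maps are dense, and a generic matrix stays generic when sufficiently general rows are appended. Each $f_k$ is lower semicontinuous in the Hausdorff metric [3]. So every family is dominated, in all face numbers at once, by a generic family with the same $Q_i$.

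Let $A$ be generic and $x\in\mathbb R^d\setminus\{0\}$. Let $F_i(x)$ be the face of $Q_i$ on which $A_i^{\mathsf T}x$ is maximal, and let $F(x)=\prod_iF_i(x)$. We say that the faces $F(x)$ *survive*. Since $A$ maps $\operatorname{lin}F(x)$ into $x^\perp$, it is injective there. Thus $f_k(P)$ is the number of surviving $k$-faces of $Q$.

### 2.2 Vector configurations

Let $X=(x_i)_{i\in U}$ be vectors in a space $V$ of dimension $m\ge1$. Assume that they are in *general position*: any $m$ or fewer are independent. For $T\subseteq U$, let $C_T$ be the set of nonzero functionals that vanish on $x_i$ for $i\in T$ and are positive on the other $x_i$. We call $T$ a *face* if $C_T\neq\emptyset$. By general position, subsets of faces are faces.

Let $\chi$ be the additive Euler characteristic, which takes the value $(-1)^j$ on a relatively open $j$-dimensional polyhedron [2, Chapter 4]. Define

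$$\varphi_X(y)=(-1)^m\int_{V^*\setminus0}\ \prod_{i\in U}\Big(\mathbf 1[\ell(x_i)>0]-y_i\mathbf 1[\ell(x_i)=0]\Big)\,d\chi(\ell).\tag{2.1}$$

For a face $T\ne U$, the set $C_T$ is a relatively open cone of dimension $m-|T|$. The set $C_U$ is a subspace with the origin removed. Writing $y^T=\prod_{i\in T}y_i$, we get

$$\varphi_X(y)=\begin{cases}\sum_{T\text{ face}}y^T,&|U|\ge m,\\[2pt] \prod_{i\in U}(1+y_i)-(-1)^{m-|U|}y^U,&|U|\le m.\end{cases}\tag{2.2}$$

Let $\gamma_m(t)=(1,t,\dots,t^{m-1})$. Denote by $\varphi_{m,v}(y)$ the polynomial (2.2) for $v$ distinct points of this curve, with all $y_i=y$. Explicitly,

$$\varphi_{m,v}(y)=\begin{cases}\sum_{j=0}^{m-1}f_{j-1}(C_{m-1}(v))\,y^j,&v\ge m,\\[2pt] (1+y)^v-(-1)^{m-v}y^v,&0\le v\le m.\end{cases}$$

Here $C_{m-1}(v)$ is the cyclic polytope. The first line reads $1$ for $m=1$, and $1+2y$ for $m=2$. Squares of polynomials show that any set of at most $(m-1)/2$ of the points is a face. Therefore, for all $v\ge0$,

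$$\varphi_{m,v}(y)\equiv(1+y)^v-(-1)^{m-v}y^v\pmod{y^{\lceil m/2\rceil}}.\tag{2.3}$$

## 3 The auxiliary configurations $X_e$

From now until Section 8.2, $Q_i$ is a polygon with $n_i$ edges and $A$ is generic. We put

$$\nu_i=n_i-2,\qquad y_i=\frac{u-1}{n_i},$$

and write $\rho(e)$ for the outer unit normal of an edge $e$.

Let $U\subseteq[r]$ have $s<d$ elements, and set $m=d-s$. A *selection* is a tuple $e=(e_i)_{i\in U}$, where $e_i$ is an edge of $Q_i$. It defines

$$V_e=\mathbb R^d\Big/\sum_{i\in U}A_i\operatorname{lin}e_i,\qquad X_e=\big(A_i\rho(e_i)\big)_{i\in U}\ \text{ in }V_e.$$

By genericity, $\dim V_e=m$ and $X_e$ is in general position. A functional on $V_e$ is a vector $x\in\mathbb R^d$ such that $A_i^{\mathsf T}x$ is a multiple of $\rho(e_i)$ for each $i\in U$. The multiplier is the value of the functional on the $i$-th vector of $X_e$. Define

$$\Phi_U(u)=\sum_e\varphi_{X_e}(y),\qquad \Theta_U(u)=\prod_{i\in U}(u+\nu_i+1)-(-1)^d(u-1)^s.$$

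The second line of (2.2) gives

$$\Phi_U=\Theta_U\qquad\text{if }2s\le d.\tag{3.1}$$

**Lemma 3.1.** *We have $f(P;u)=\sum_{|U|<d}(1+u)^{|U|}\Phi_U(u)$.*

*Proof.* Checking the cases of a vertex, an edge and the whole polygon, we find

$$(-u)^{\dim F_i(x)}=1-(1+u)\sum_{e_i}\Big(\mathbf 1[A_i^{\mathsf T}x\in\mathbb R_{>0}\rho(e_i)]-y_i\mathbf 1[A_i^{\mathsf T}x=0]\Big).$$

Multiply over $i\in[r]$ and integrate over $\mathbb R^d\setminus\{0\}$. The open normal cone of a $k$-face has dimension $d-k$, so the left side gives $(-1)^df(P;u)$.

The right side expands into terms indexed by a set $U$ and a selection $e$. Each term is supported on the vectors orthogonal to all $A_i\operatorname{lin}e_i$. If $|U|\ge d$, there is no such nonzero vector. Otherwise, by (2.1), the term contributes $(-1-u)^{|U|}(-1)^{d-|U|}\varphi_{X_e}(y)$. ∎

## 4 The Dehn–Sommerville equations

**Lemma 4.1.** *If all $y_i$ equal $y$, then $\varphi_X$ has degree at most $m-1$, and $\varphi_X(-1-y)=(-1)^{m-1}\varphi_X(y)$.*

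*Proof.* For $|U|\le m$ this follows from (2.2). Let $|U|\ge m$. If there are no faces, then $\varphi_X=0$. Otherwise the empty set is a face, so after positive scaling the vectors lie in an affine hyperplane. Their convex hull is a simplicial $(m-1)$-polytope whose boundary complex consists of the faces of $X$. The identity is then the classical Dehn–Sommerville relation. ∎

Suppose now that all $n_i$ equal $n$, and put $\nu=n-2$. Define the *$h$-vector* of a polynomial $p$ of degree at most $m-1$ by

$$p(u)=\sum_{j=0}^{m-1}h_j(p)\,u^j(u+\nu)^{m-1-j}.\tag{4.1}$$

It is *symmetric*, meaning $h_j=h_{m-1-j}$ for all $j$, exactly when $p(-\nu-u)=(-1)^{m-1}p(u)$.

**Theorem 4.2.** *If all $n_i$ are equal, then the $h$-vector of $\Phi_U$ is symmetric.*

*Proof.* The substitution $u\mapsto-\nu-u$ sends $y=(u-1)/n$ to $-1-y$. Apply Lemma 4.1 to each $X_e$. ∎

## 5 The recurrence relation for $\Phi_U$

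In this section the $n_i$ are arbitrary. An *admissible product of length $q$* is a polynomial $\prod_{i\in T}(u+b_i)$ with $T\subseteq U$, $|T|=q$, and integers $0\le b_i\le\nu_i$. We prove the following theorem in Section 5.3.

**Theorem 5.1.** *The difference $\Theta_U-\Phi_U$ is a sum, possibly empty, of admissible products of length at least $m+1$.*

Admissible products arise as follows. Let $\xi\in\mathbb R^2$ be orthogonal to no edge normal of $Q_i$. Let $b_i(\xi)+1$ be the number of edges with $\langle\rho(e_i),\xi\rangle>0$. The normals positively span the plane, so $0\le b_i(\xi)\le\nu_i$. Also $b_i(-\xi)=\nu_i-b_i(\xi)$. Since $n_iy_i=u-1$,

$$\sum_{e_i}\Big(y_i+\mathbf 1[\langle\rho(e_i),\xi\rangle>0]\Big)=u+b_i(\xi).\tag{5.1}$$

### 5.1 Projections of codimension one

**Lemma 5.2.** *Suppose $2s=d+1$, and let $(\xi_i)_{i\in U}$ span the kernel of $(A_i)_{i\in U}$. Then, with $b_i=b_i(\xi_i)$,*

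$$\Phi_U=\Theta_U-\prod_{i\in U}(u+b_i)-\prod_{i\in U}(u+\nu_i-b_i).$$

*Proof.* Here $s=m+1$. For a selection $e$, the numbers $\lambda_i=\langle\rho(e_i),\xi_i\rangle$ give a linear dependence of $X_e$. It is nontrivial because the images of the selected edges have independent directions. By general position, every $\lambda_i$ is nonzero.

The value vectors of functionals on $X_e$ fill the hyperplane $\lambda^\perp$. So $T$ is a face exactly when $\lambda$ takes both signs on $U\setminus T$. Inclusion–exclusion gives

$$\varphi_{X_e}=\prod_i(1+y_i)+y^U-\prod_i\big(y_i+\mathbf 1[\lambda_i>0]\big)-\prod_i\big(y_i+\mathbf 1[\lambda_i<0]\big).$$

Sum over $e$, using (5.1) and the fact that $d$ is odd. ∎

### 5.2 Projections of codimension two

Let $\pi:\tilde V\to V$ be a linear surjection with $\dim V=m$, whose kernel $K$ is an oriented Euclidean plane. Let $\tilde X=(\tilde x_i)_{i\in U}$ and $X=\pi\tilde X$ both be in general position, with $|U|\ge m+2$. In this subsection the cones $C_T$ refer to $\tilde X$.

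For a functional $\ell$ on $\tilde V$, let $z(\ell)\in K$ represent its restriction to $K$. A *facet* is a face $T$ of $\tilde X$ with $m+1$ elements. Its cone is a ray, spanned by some $\ell_T$. Let $w_T$ be $z(\ell_T)$ rotated counterclockwise by a right angle. Since $\ell_T(w_T)=0$, there is a unique expansion

$$w_T=\sum_{i\in T}\lambda_i^T\tilde x_i.$$

**Lemma 5.3.** *All $\lambda_i^T$ are nonzero, and*

$$\varphi_{\tilde X}-\varphi_X=\sum_{T\text{ facet}}\ \prod_{i\in T}\big(y_i+\mathbf 1[\lambda_i^T>0]\big).$$

*Proof.* If $z(\ell_T)=0$, then $\ell_T$ would descend to a nonzero functional on $V$ vanishing on $m+1$ vectors of $X$. Hence $w_T\ne0$. Applying $\pi$ to the expansion gives a nontrivial dependence among $m+1$ vectors in general position, so no coefficient is zero. For every $\ell$ we have

$$\langle z(\ell),w_T\rangle=\sum_{i\in T}\lambda_i^T\,\ell(\tilde x_i).\tag{5.2}$$

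A set $S$ is a face of $X$ exactly when $z$ vanishes somewhere on $C_S$. Call the other faces of $\tilde X$ *lost*. Let $T^-=\{i\in T:\lambda_i^T<0\}$. It suffices to show that the intervals $\{S:T^-\subseteq S\subseteq T\}$ partition the lost faces.

Suppose $T^-\subseteq S\subseteq T$. Then (5.2) is non-negative on the closure of $C_S$, and it vanishes there only on multiples of $\ell_T$. As $z(\ell_T)\neq0$, the face $S$ is lost. If $S$ also lay in the interval of another facet $T'$, then both $\langle z(\ell_{T'}),w_T\rangle$ and $\langle z(\ell_T),w_{T'}\rangle$ would be positive. These two numbers are negatives of each other, so the intervals are disjoint.

Conversely, let $S$ be lost. The set $C_S$ is the relative interior of the cone generated by the $\ell_T$ with $T\supseteq S$. The corresponding vectors $z(\ell_T)$ lie in a closed half-plane, since otherwise $z(C_S)=K$. Choose $T$ so that $z(\ell_T)$ comes first in counterclockwise order in this half-plane. Then (5.2) is non-negative on the closure of $C_S$. If there were an $i\in T^-\setminus S$, any $\ell\in C_{T\setminus\{i\}}$ would lie in that closure and make (5.2) negative. Hence $T^-\subseteq S$. ∎

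We return to the polygons. Append two rows to $A$ to obtain a generic $\tilde A$. Let $\tilde V_e$, $\tilde X_e$ and $\tilde\Phi_U$ be the corresponding objects in dimension $d+2$.

**Lemma 5.4.** *If $2s\ge d+2$, then $\tilde\Phi_U-\Phi_U$ is a sum of admissible products of length $m+1$.*

*Proof.* Here $s\ge m+2$. Apply Lemma 5.3 to each projection $\tilde V_e\to V_e$. In every case we identify the kernel with the plane $\{0\}\times\mathbb R^2\subset\mathbb R^{d+2}$.

A set $T$ of size $m+1$ is a facet of $\tilde X_e$ exactly when some unit vector $\ell_T\in\mathbb R^{d+2}$ satisfies

$$\tilde A_i^{\mathsf T}\ell_T=0\quad(i\in T),\qquad\tilde A_i^{\mathsf T}\ell_T\in\mathbb R_{>0}\rho(e_i)\quad(i\in U\setminus T).$$

These conditions do not involve the edges $e_i$ with $i\in T$. So we may fix $T$ and the edges outside $T$, which fixes $\ell_T$ and $w_T$.

By genericity, the space

$$\sum_{i\in T}\tilde A_i\mathbb R^2+\sum_{i\in U\setminus T}\tilde A_i\operatorname{lin}e_i$$

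has dimension $s+m+1=d+1$. It therefore equals $\ell_T^\perp$, which contains $w_T$. Write $w_T=\sum_{i\in U}\tilde A_i\xi_i$ accordingly. For every choice of the edges in $T$, we then have $\lambda_i^T=\langle\rho(e_i),\xi_i\rangle$. By (5.1), summing the term of $T$ over these choices gives $\prod_{i\in T}(u+b_i(\xi_i))$. ∎

### 5.3 The proof of Theorem 5.1

For $2s\le d$ the claim is (3.1), and for $2s=d+1$ it is Lemma 5.2. For $2s\ge d+2$ we use induction on $2s-d$. The polynomial $\Theta_U$ depends on $d$ only through its parity, and

$$\Theta_U-\Phi_U=(\Theta_U-\tilde\Phi_U)+(\tilde\Phi_U-\Phi_U).$$

By induction, the first term is a sum of admissible products of length at least $m+3$. Lemma 5.4 covers the second. ∎

## 6 Upper bounds

Let all $n_i$ equal $n$, and put $\nu=n-2$. For $0\le s<d$ and $m=d-s$, define

$$\Psi_s(u)=\sum_{v=0}^s\binom sv\nu^v\,\varphi_{m,v}(u/\nu).$$

**Lemma 6.1.** *The polynomial $\Psi_s$ has degree at most $m-1$ and a symmetric $h$-vector. If $|U|=s$, then $\Psi_s\equiv\Theta_U\pmod{u^{\lceil m/2\rceil}}$.*

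*Proof.* The substitution $u\mapsto-\nu-u$ sends $u/\nu$ to $-1-u/\nu$, so Lemma 4.1 gives the first claim. By (2.3), $\Psi_s$ is congruent to

$$\sum_v\binom sv\big((u+\nu)^v-(-1)^{m-v}u^v\big)=(u+\nu+1)^s-(-1)^{m+s}(u-1)^s,$$

which is $\Theta_U$. ∎

**Lemma 6.2.** *If $|U|=s$, then $h_j(\Phi_U)\le h_j(\Psi_s)$ for all $j$. Consequently $\Phi_U\preceq\Psi_s$.*

*Proof.* Let $\Delta=\Psi_s-\Phi_U$, and substitute $u=\nu t/(1-t)$. Then

$$\frac{\Delta}{(u+\nu)^{m-1}}=\sum_jh_j(\Delta)\,t^j,\qquad u+b=\frac{b+(\nu-b)t}{1-t}.$$

By Lemma 6.1 and Theorem 5.1, $\Delta$ is congruent modulo $t^{\lceil m/2\rceil}$ to a sum of admissible products of lengths $q\ge m+1$. Dividing such a product by $(u+\nu)^{m-1}$ gives

$$\frac{\nu^{1-m}}{(1-t)^{q-m+1}}\prod_{i\in T}\big(b_i+(\nu-b_i)t\big).$$

This power series has non-negative coefficients, because $0\le b_i\le\nu$. Hence $h_j(\Delta)\ge0$ for $j<\lceil m/2\rceil$. By Theorem 4.2 and Lemma 6.1, the $h$-vector of $\Delta$ is symmetric, so all its entries are non-negative. The last claim follows from (4.1). ∎

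We can now state the upper bound theorem.

**Theorem 6.3.** *Let $P_1,\dots,P_r\subset\mathbb R^d$ be convex $n$-gons whose sum is $d$-dimensional. For $0\le k\le d-1$, the number $f_k(P_1+\cdots+P_r)$ is at most the coefficient of $u^k$ in*

$$\sum_{s=0}^{d-1}\binom rs(1+u)^s\sum_{v=0}^s\binom sv(n-2)^v\,\varphi_{d-s,v}\!\left(\frac u{n-2}\right).\tag{6.1}$$

*Proof.* By Section 2.1 we may assume that the family is generic. Combine Lemmas 3.1 and 6.2. ∎

For example, when $d=4$, the polynomial (6.1) is

$$rn(1+u)+\binom r2n(2u+n-2)(1+u)^2+\binom r3\big((n-1)^3+1\big)(1+u)^3.$$

## 7 Tight bound construction

For $\varepsilon>0$, let

$$Q^\varepsilon(n)=\operatorname{conv}\{(j,-\varepsilon j^2):j\in[n]\}.$$

As $\varepsilon\to0$, all edges of this polygon become horizontal. The normals of its $n-1$ upper edges tend to $(0,1)$, and the normal of its lower edge tends to $(0,-1)$. Let $A_i$ be the matrix with columns $\gamma_d(-i)$ and $\gamma_d(i)$.

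**Theorem 7.1.** *Let $2r\ge d$ and $P_i=A_iQ^\varepsilon(n)$ for $i\in[r]$. For small $\varepsilon$, the $f$-polynomial of $P_1+\cdots+P_r$ equals (6.1).*

*Proof.* Any $d$ columns of $A$ are independent, so $A$ is generic for small $\varepsilon$. Fix $U$ with $|U|=s<d$. By Lemma 3.1, it suffices to show that $\Phi_U=\Psi_s$.

In the limit $\varepsilon\to0$, each $V_e$ becomes $V=\mathbb R^d/\operatorname{span}\{\gamma_d(-i):i\in U\}$. Let $x_i$ be the class of $\gamma_d(i)$ in $V$. The functionals on $V$ are the polynomials $q(t)\prod_{j\in U}(t+j)$ with $\deg q<m$. The value of such a functional on $x_i$ is $q(i)$ times a positive constant. Thus, up to positive scaling, $(x_i)_{i\in U}$ is the configuration $(\gamma_m(i))_{i\in U}$.

The limit of $X_e$ is $(\pm x_i)_{i\in U}$, with a minus sign exactly where $e_i$ is the lower edge. This limit is in general position, so it has the same faces as $X_e$ for small $\varepsilon$. We may therefore compute $\Phi_U$ from the limits.

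Sum (2.1) over all selections. The $i$-th factor of the integrand becomes

$$(n-1)\mathbf 1[\ell(x_i)>0]+\mathbf 1[\ell(x_i)<0]-(u-1)\mathbf 1[\ell(x_i)=0],$$

which equals

$$1+\nu\Big(\mathbf 1[\ell(x_i)>0]-\frac u\nu\,\mathbf 1[\ell(x_i)=0]\Big).$$

Expanding the product and applying (2.1) again, we obtain

$$\Phi_U=\sum_{W\subseteq U}\nu^{|W|}\varphi_{m,|W|}(u/\nu)=\Psi_s.\qquad∎$$

## 8 Summands of different sizes or higher dimension

### 8.1 Polygons of different sizes

Let $r\ge2$ and $d=2r-1$. Put $N=\sum_i\nu_i$, and $\nu_I=\sum_{i\in I}\nu_i$ for $I\subseteq[r]$.

**Lemma 8.1.** *For a generic family of polygons with $n_1,\dots,n_r$ edges in $\mathbb R^{2r-1}$, there are integers $0\le b_i\le\nu_i$ such that*

$$f(P;u)=\prod_i(u^2+n_iu+n_i)+u^{2r}-(1+u)^r\Big(\prod_i(u+b_i)+\prod_i(u+\nu_i-b_i)\Big).$$

*Every choice with $b_i\in\{0,\nu_i\}$ for all $i$ occurs.*

*Proof.* In Lemma 3.1, use (3.1) for $U\ne[r]$ and Lemma 5.2 for $U=[r]$. The formula follows because

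$$\sum_{U\subseteq[r]}(1+u)^{|U|}\Theta_U=\prod_i\big(1+(1+u)(u+n_i-1)\big)+\big(1+(u^2-1)\big)^r.$$

For the last claim, take $Q_i=Q^1(n_i)$ and $\xi_i=(0,\pm1)$. Let $A$ be a surjection whose kernel is spanned by $\xi=(\xi_1,\dots,\xi_r)$. No proper face of $Q$ is parallel to $\xi$, so $A$ is generic. The two signs give $b_i=\nu_i$ and $b_i=0$. ∎

**Theorem 8.2.** *The maximum number of facets of a $(2r-1)$-dimensional sum of polygons with $n_1,\dots,n_r$ edges is*

$$r(r+1)+(r-1)N+\max_{I\subseteq[r]}\nu_I(N-\nu_I).$$

*Computing this number from $n_1,\dots,n_r$, written in binary, is NP-hard.*

*Proof.* The coefficient of $u^{2r-2}$ in Lemma 8.1 is

$$r(r+1)+(r-1)N+\sum_{i\ne j}b_i(\nu_j-b_j),\tag{8.1}$$

where the sum runs over ordered pairs. This expression is affine in each $b_i$. So it is maximized at a point with all $b_i\in\{0,\nu_i\}$, and all such points occur. With $I=\{i:b_i=\nu_i\}$, the sum in (8.1) equals $\nu_I(N-\nu_I)$.

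The maximum over $I$ equals $N^2/4$ exactly when the positive integers $\nu_1,\dots,\nu_r$ split into two parts of equal sum. Deciding this is the NP-complete problem PARTITION [12]. ∎

**Theorem 8.3.** *Among 7-dimensional sums of three triangles and a pentagon, none maximizes both the number of edges and the number of facets.*

*Proof.* It suffices to consider generic families. Here $(\nu_i)=(1,1,1,3)$. Lemma 8.1 gives $f_1\le540$, with equality exactly when both $\prod(u+b_i)$ and $\prod(u+\nu_i-b_i)$ are divisible by $u^2$. This means that $b_i=0$ for two indices and $b_i=\nu_i$ for the other two. Such families exist, and by (8.1) they have $38+2\cdot4=46$ facets. By Theorem 8.2, the maximum number of facets is $38+3\cdot3=47$. ∎

### 8.2 Three-dimensional summands

**Theorem 8.4.** *For all large $n$, no 9-dimensional sum of four 3-polytopes with $n$ vertices each maximizes both $f_2$ and $f_8$.*

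*Proof.* We first describe the two maxima, and then show that they conflict.

*The 2-faces.* For a generic family, $f_2(P)\le f_2(Q)$. The number $f_2(Q)$ is largest exactly when all $Q_i$ are simplicial. We show that $f_2(P)$ can reach this value, adapting [13, Theorem 2.6].

Let every $Q_i$ be the cyclic polytope with vertices $(\sigma,\sigma^2,\sigma^3)$, for $\sigma\in\{\varepsilon,2\varepsilon,\dots,n\varepsilon\}$. Choose $A$ so that the image of $A^{\mathsf T}$ is the 9-dimensional space of quadruples of cubics

$$p_i(\sigma)=a_i\sigma+q(i)\sigma^2+q'(i)\sigma^3,\qquad a\in\mathbb R^4,\quad\deg q\le4.$$

Let $F=\prod F_i$ be a face of $Q$ of dimension at most two. Then $J=\{i:\dim F_i>0\}$ has at most two elements. Number the vertices of $Q_i$ by $1,\dots,n$. Its facets are $\{1,j,j+1\}$ and $\{j,j+1,n\}$, and its edges are $\{1,j\}$, $\{j,n\}$ and $\{j,j+1\}$. So for $i\in J$, the face $F_i$ is cut out by a cubic that is non-negative on the vertices, has leading coefficient $\delta_i=\pm1$, and has all roots in $[0,n\varepsilon]$. Its quadratic coefficient $\beta_i$ is $O(\varepsilon)$. Put

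$$q_0(t)=\prod_{i\in J}(t-i)(t-i+\delta_i/2).$$

This polynomial is positive at the integers outside $J$. At $i\in J$ it vanishes, and its derivative has sign $\delta_i$. By Hermite interpolation, a correction of size $O(\varepsilon)$ gives a polynomial $q$ of degree at most four with

$$(q(i),q'(i))=|q_0'(i)|\,(\beta_i,\delta_i)\qquad(i\in J).$$

For $j\notin J$ and small $\varepsilon$, the cubic $p_j$ is strictly convex on $[0,n\varepsilon]$. We can therefore choose all $a_i$ so that each $p_i$ is minimized exactly on $F_i$.

Thus the faces of $Q$ of dimension at most two map to distinct faces of $P$. The image of a 2-face has at least three vertices, so it is a 2-face. Hence $f_2(P)\ge f_2(Q)$.

*The facets.* Let $A$ be generic, with 3-dimensional kernel $K$. For a facet $G$ of $Q_i$ with outer normal $\rho(G)$, define $g_G\in K^*$ by $g_G(\xi)=\langle\rho(G),\xi_i\rangle$. The image of $A^{\mathsf T}$ is $K^\perp$. So a product of facets $G_1\times\cdots\times G_4$ survives exactly when

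$$\lambda_1g_{G_1}+\cdots+\lambda_4g_{G_4}=0\quad\text{for some }\lambda_1,\dots,\lambda_4>0.\tag{8.2}$$

Every other 8-face of $Q$ has a whole $Q_i$ as a factor, and there are $O(n^3)$ of those.

The maximum of $f_8$ is at least $(2n-5)^4$. Indeed, take each $Q_i$ to be a very flat triangulated cap over a triangle, so that $2n-5$ of its normals are close to $(0,0,1)$. Choose $K$ so that the four functionals $\xi\mapsto(\xi_i)_3$ span $K^*$ and sum to zero, and then perturb $K$ to make $A$ generic.

*The conflict.* Suppose that a family maximizes both numbers. We may take it generic. Then each $Q_i$ has $2n-4$ triangular facets, every 2-face of $Q$ survives, and all but an $O(1/n)$ fraction of the quadruples of facets satisfy (8.2).

Sample $\kappa$ facets of each $Q_i$ independently and uniformly. By the $\varepsilon$-net theorem [7], there is an absolute constant $\kappa$ for which the following holds with probability at least $1/2$: for every $i$ and every $w\in\mathbb R^3$, if $\langle\rho(G),w\rangle>0$ for all sampled facets of $Q_i$, then this inequality holds for more than nine tenths of all facets of $Q_i$. For large $n$ we can fix such samples for which, in addition, all $\kappa^4$ sampled quadruples satisfy (8.2).

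Any three functionals in (8.2) are independent. Otherwise all four would vanish on a nonzero $\xi\in K$, which would be parallel to an 8-face, contrary to genericity. Moreover, (8.2) gives

$$\lambda_1\det(g_{G_1},g_{G_2},g_{G_3})=-\lambda_4\det(g_{G_4},g_{G_2},g_{G_3}).$$

So the sign of $\det(g_{G_1},g_{G_2},g_{G_3})$ does not depend on the sampled $G_1$. In the same way, it does not depend on $G_2$ or $G_3$. By multilinearity, three points taken from the convex hulls of the first three samples, one from each, are always independent. Hence the convex hull of the union of these samples misses the origin, and some $\xi\in K$ makes all their functionals positive.

For $i\le3$, fewer than $(2n-4)/10$ triangles of $Q_i$ have $g_G(\xi)\le0$. Some vertex $v_i$ lies on none of them. Choose a facet $G$ of $Q_4$ with $g_G(\xi)\ge0$. Every vector in the open normal cone of the 2-face $v_1\times v_2\times v_3\times G$ has positive inner product with $\xi$, so it does not lie in $K^\perp$. This 2-face does not survive, which is a contradiction. ∎

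## References

1. K. Adiprasito and R. Sanyal. Relative Stanley–Reisner theory and Upper Bound Theorems for Minkowski sums. *Publ. Math. IHÉS* 124 (2016).
2. L. van den Dries. *Tame Topology and O-minimal Structures.* Cambridge University Press, 1998.
3. H. G. Eggleston, B. Grünbaum and V. Klee. Some semicontinuity theorems for convex polytopes and cell-complexes. *Comment. Math. Helv.* 39 (1964).
4. E. Fogel, D. Halperin and C. Weibel. On the exact maximum complexity of Minkowski sums of polytopes. *Discrete Comput. Geom.* 42 (2009).
5. K. Fukuda and C. Weibel. $f$-vectors of Minkowski additions of convex polytopes. *Discrete Comput. Geom.* 37 (2007).
6. P. Gritzmann and B. Sturmfels. Minkowski addition of polytopes: computational complexity and applications to Gröbner bases. *SIAM J. Discrete Math.* 6 (1993).
7. D. Haussler and E. Welzl. $\varepsilon$-nets and simplex range queries. *Discrete Comput. Geom.* 2 (1987).
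8. J. Hinman. Lower bounds on face numbers of polytopes with $m$ facets. arXiv:2401.15361.
9. M. I. Karavelas, C. Konaxis and E. Tzanaki. The maximum number of faces of the Minkowski sum of three convex polytopes. arXiv:1211.6089.
10. M. I. Karavelas and E. Tzanaki. The maximum number of faces of the Minkowski sum of two convex polytopes. arXiv:1106.6254.
11. M. I. Karavelas and E. Tzanaki. A geometric approach for the upper bound theorem for Minkowski sums of convex polytopes. arXiv:1502.02265.
12. R. M. Karp. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, Plenum, 1972.
13. B. Matschke, J. Pfeifle and V. Pilaud. Prodsimplicial-neighborly polytopes. *Discrete Comput. Geom.* 46 (2011).
14. P. McMullen. The maximum numbers of faces of a convex polytope. *Mathematika* 17 (1970).
15. G. Montúfar, Y. Ren and L. Zhang. Sharp bounds for the number of regions of maxout networks and vertices of Minkowski sums. arXiv:2104.08135.
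16. R. Sanyal. Topological obstructions for vertex numbers of Minkowski sums. *J. Combin. Theory Ser. A* 116 (2009).
17. C. Weibel. Maximal $f$-vectors of Minkowski sums of large numbers of polytopes. *Discrete Comput. Geom.* 47 (2012).
18. E. Welzl. Entering and leaving $j$-facets. *Discrete Comput. Geom.* 25 (2001).
19. G. M. Ziegler. *Lectures on Polytopes.* Springer, 1995.
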